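\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}
\tikzset{>=Stealth,
  nd/.style={draw,circle,inner sep=1pt,minimum size=6mm},
  dot/.style={fill,circle,inner sep=1.8pt},
  tree/.style={->,very thick},
  nontree/.style={->,thick,densely dashed,red}}
\newcommand{\Lacki}{\L\k{a}cki}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Minimum Cuts and Shortest Cycles in Directed Planar Graphs\\
via Pivoting a Single Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an $n$-node simple directed planar graph whose edge weights are
nonnegative. Liang and Lu proved that a minimum global cut and a shortest
cycle of such a graph can be computed in $O(n\log n\log\log n)$ time. We give
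a short proof of their theorem, by a deterministic algorithm that runs in
$O(n\log n)$ time. Both problems reduce to finding a shortest
counterclockwise cycle in a plane graph of degree three. We find this cycle
by computing one shortest-path tree and then changing the entering tree edge
of each node at most once. The optimality of the cycle comes from Euler's
formula. The algorithm uses Dijkstra's algorithm and a general-purpose dynamic
tree. It needs no separators, $r$-divisions, dense distance graphs,
multiple-source shortest paths, or tie-breaking.
\end{abstract}

\section{Introduction}

Let $G$ be a simple directed graph on $n$ nodes in which each edge $e$ has a
real weight $w(e)\geq 0$. For a function $\phi$ on the edges and a set or
sequence $C$ of edges, $\phi(C)$ stands for the sum of $\phi$ over $C$. We
consider two problems.
\begin{itemize}
\item
A {\em cut} of $G$ is a set of edges whose deletion leaves some node
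unreachable from some other node. The {\em minimum-cut problem} asks for a
cut $C$ minimizing $w(C)$.
\item
A {\em cycle} of $G$ is a closed directed walk with at least one edge. It is
{\em simple} if it repeats no node. The {\em shortest-cycle problem} asks for
a cycle $C$ minimizing $w(C)$, if $G$ has a cycle.
\end{itemize}
For planar $G$, bounds of $O(n\log^3 n)$ follow from the work of \Lacki,
Nussbaum, Sankowski, and Wulff-Nilsen~\cite{LNSW} for the first problem and
of Wulff-Nilsen~\cite{WN} for the second. The main theorem of Liang and
Lu~\cite[Theorem~1.1]{LL} lowers both bounds to $O(n\log n\log\log n)$. We
prove it in the following stronger form.

\begin{theorem}
\label{theorem:main}
The minimum-cut and shortest-cycle problems on an $n$-node simple directed
planar graph with nonnegative edge weights can be solved deterministically
in $O(n\log n)$ time.
\end{theorem}

Our contribution is the simplicity of the proof, not a record running time.
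Mozes, Nikolaev, Nussbaum, and Weimann~\cite{MNNW} achieve $O(n\log\log n)$
time with a much more elaborate algorithm. It assumes unique shortest paths,
which can be enforced deterministically~\cite{EFL}.

\subsection*{Related work}

We know of two earlier derivations of the $O(n\log n\log\log n)$ bound: that
of Liang and Lu, and a shorter one given by Mozes et al.~\cite[\S2]{MNNW} on
the way to their faster algorithm. Both recurse on shortest-path separators,
following Chalermsook, Fakcharoenphol, and Nanongkai~\cite{CFN}. Both find
the cycles that cross a separator with a directed version of the algorithm of
Italiano, Nussbaum, Sankowski, and Wulff-Nilsen~\cite{INSW}. That algorithm
is a second recursion, and it relies on $r$-divisions, linear-time planar
shortest paths~\cite{HKRS}, multiple-source shortest paths~\cite{Klein05},
and the Monge-based search of Fakcharoenphol and Rao~\cite{FR}. The
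multiple-source component has since been simplified~\cite{DKPW,Klein26}. Our
proof uses none of these components.

The closest work in technique is Erickson's formulation~\cite{Erickson} of
the maximum $st$-flow algorithm of Borradaile and Klein~\cite{BK}. He runs the
parametric shortest-path method of Karp and Orlin~\cite{KO} (see
also~\cite{YTO}) in the dual graph, and keeps the complementary spanning tree
in a dynamic tree, as Klein~\cite{Klein05} does. We borrow this framework.
Erickson's parameter measures winding around one fixed pair of faces, so one
run handles one pair $s,t$. The step that we believe to be new is to use a
parameter that counts {\em every} counterclockwise cycle exactly once, and to
observe that the number of pivots is still linear.

The identity behind this parameter (Lemma~\ref{lemma:charge}) is a
combinatorial counterpart of Hopf's theorem that the tangent of a simple
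closed curve makes one full turn. Its proof uses the pairing from von
Staudt's proof of Euler's formula. A closely related fact is noted by Berger,
Carter, and Seymour~\cite[\S3]{BCS}: if the entering edges are consecutive
around each node of a plane graph and all simple cycles are clockwise, then
some edge weighting gives each simple cycle weight one. Bounding the number
of pivots by showing that they advance in one direction around each node is
also the idea of Klein's analysis~\cite{Klein26} of multiple-source shortest
paths.

\subsection*{Technical overview and outline}

Section~\ref{section:reduction} reduces both problems to finding a shortest
counterclockwise cycle in a plane graph of degree three
(Lemma~\ref{lemma:ccw}). The unwanted cycles created by the reduction are
drawn clockwise, so they need no further treatment.
Section~\ref{section:pivoting} gives the algorithm. A spanning tree assigns
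to each edge a slack and a charge in $\{-1,0,1\}$. The algorithm repeatedly
takes an edge of least slack among those of charge $1$. If this edge closes a
directed cycle with the tree, that cycle is the answer. Otherwise the edge is
pivoted into the tree. A pivot always replaces the right one of the two edges
entering a node by the left one, so there are at most $n$ pivots.
Section~\ref{section:charges} proves the two facts about charges that make
this correct (Lemmas~\ref{lemma:charge} and~\ref{lemma:pivot}).
Section~\ref{section:forest} implements a pivot in $O(\log n)$ time
(Lemma~\ref{lemma:forest}), and Section~\ref{section:conclusion} has closing
remarks.

The only result we use beyond classical material is the top tree of Alstrup,
Holm, de Lichtenberg, and Thorup~\cite{AHLT}, a data structure for arbitrary
forests. The classical material consists of linear-time planar
embedding~\cite{HT}, strongly connected components and Dijkstra's
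algorithm~\cite{CLRS}, Euler's formula, and the following two facts about a
connected plane graph, in which edge directions are ignored (see,
e.g.,~\cite[Chapter~4]{Diestel}).
\begin{itemize}
\item[(D1)]
If a node set $S$ and its complement are nonempty and induce connected
subgraphs, then the duals of the edges between them form a simple cycle of
the dual graph, with $S$ on one side and the complement on the other.
\item[(D2)]
The duals of the edges outside a spanning tree form a spanning tree of the
dual graph.
\end{itemize}

\section{Reduction to finding shortest counterclockwise cycles}
\label{section:reduction}

Plane graphs may have loops and parallel edges, and opposite edges are drawn
as separate curves. The {\em inside} of a simple cycle is the bounded open
region that it encloses. A {\em counterclockwise cycle} is a simple cycle
whose inside is on its left. A {\em switch graph} is a loopless directed
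plane graph with nonnegative edge weights and a {\em root} node $r$ such that
\begin{itemize}
\item $r$ is on the external face, has no entering edge, and reaches every
node, and
\item every other node has exactly three incident edges, at least one of
which leaves it.
\end{itemize}
For instance, Figure~\ref{figure:example} shows a switch graph whose only
counterclockwise cycle is $v_2v_4v_5v_2$. We derive
Theorem~\ref{theorem:main} from the next lemma.

\begin{lemma}
\label{lemma:ccw}
Given an $n$-node switch graph, one can find a shortest counterclockwise
cycle, or determine that there is none, in $O(n\log n)$ time.
\end{lemma}

\begin{figure}[t]
\begin{center}
\begin{tikzpicture}
\node[dot] (p0) at (135:0.8) {};
\node[dot] (p1) at (45:0.8) {};
\node[dot] (p2) at (-45:0.8) {};
\node[dot] (p3) at (-135:0.8) {};
\foreach \x/\y in {p0/p1,p1/p2,p2/p3,p3/p0}
  \draw[->,thick,blue] (\x) to[bend left=38] node[auto] {$0$} (\y);
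\draw[->,thick] (135:2) -- (p0);
\draw[->,thick] (p1) -- (45:2);
\draw[->,thick] (-45:2) -- (p2);
\draw[->,thick] (p3) -- (-135:2);
\node at (0,-2.2) {(a)};
\end{tikzpicture}
\qquad\qquad
\begin{tikzpicture}
\node[nd] (u) at (0,1.4) {$u$};
\node[nd] (v) at (0,-1.4) {$v$};
\node[dot] (f) at (-2,0) {};
\node[dot] (g) at (2,0) {};
\draw[->,thick] (u) -- (v);
\draw[->,thick,blue] (f) to[bend left=22]
  node[above,pos=.78] {$w(uv)$} (g);
\draw[->,thick,blue] (g) to[bend left=22] node[below,pos=.22] {$0$} (f);
\node at (0,-2.2) {(b)};
\end{tikzpicture}
\end{center}
\caption{(a) The ring replacing a node with four incident edges. (b) The two
lanes of edge $uv$.}
\label{figure:gadgets}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
We use the familiar replacement of nodes by cycles, taking care of their
direction. Let $K$ be a strongly connected plane graph with $m\geq 1$ edges
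of nonnegative weight. Add a node $r$ in its external face, with a
zero-weight edge from $r$ to a node of that face. Around each node of $K$,
erase a small open disc, put a new node wherever an edge meets the boundary
circle, and turn the arcs of the circle into zero-weight edges directed
{\em clockwise}. Call these circles {\em rings}; see
Figure~\ref{figure:gadgets}(a). The result $K^\circ$ is a switch graph with
$2m+2$ nodes, and it has two properties.
\begin{itemize}
\item[(R1)]
{\em Each counterclockwise cycle $C$ of $K^\circ$ contains an edge of $K$,
and the edges of $K$ in $C$ form a cycle of $K$ with weight $w(C)$.} Indeed,
$C$ avoids $r$ and is not a ring, so contracting the rings leaves a nonempty
closed walk of $K$.
\item[(R2)]
{\em Each counterclockwise cycle of $K$ extends to a counterclockwise cycle
of $K^\circ$ with the same weight.} Indeed, connect its consecutive edges
along the rings. The new cycle is simple. It differs from the old one only
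within the discs, so both have the same winding number around a point that is
outside the discs and just to the left of one of their common edges.
\end{itemize}
The input graph $G$ has $O(n)$ edges, and all constructions in this proof
take $O(n)$ time.

\medskip
\noindent
{\em Shortest cycle.} We treat each strongly connected component that has an
edge separately, so assume that $G$ is strongly connected. Let $K_1$ be a
plane embedding of $G$ and let $K_2$ be its mirror image. Some shortest cycle
of $G$ is simple, and it is counterclockwise in $K_1$ or in $K_2$. Apply
Lemma~\ref{lemma:ccw} to $K_1^\circ$ and $K_2^\circ$. By (R1) and (R2), the
lightest cycle found yields a shortest cycle of $G$.

\medskip
\noindent
{\em Minimum cut.} In this part, connectivity ignores edge directions. Assume
that $n\geq 2$ and that $G$ is connected, since a disconnected graph has an
empty cut. Let $V$ be the node set of $G$, and let $\delta(X)$ consist of the
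edges from $X$ to $V\setminus X$. The sets $\delta(X)$ with
$\varnothing\ne X\ne V$ are cuts, and every cut contains one of them. Fix a
node $t$. Reversing all edges exchanges the roles of $X$ and $V\setminus X$.
It therefore suffices to find, once in $G$ and once in its reverse, a cut of
weight at most
\[
\mu=\min\{w(\delta(X)) : \varnothing\ne X\subseteq V\setminus\{t\}\}.
\]
Draw $G$ together with its undirected dual so that $t$ lies in the external
face of the dual. Replace the dual of each edge $uv$ by two opposite directed
edges running side by side, called the {\em lanes} of $uv$; see
Figure~\ref{figure:gadgets}(b). The {\em main lane} crosses $uv$ nearer to
$u$, has $u$ on its left, and has weight $w(uv)$. The other lane crosses $uv$
nearer to $v$, has $v$ on its left, and has weight $0$. The lanes form a
strongly connected plane graph $K$. Construct $K^\circ$ with discs that avoid
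the drawing of $G$.

We first show that $K^\circ$ has a counterclockwise cycle of weight $\mu$.
Let $X$ attain $\mu$. Replace $X$ by one component of the subgraph that it
induces, and then add to $X$ all components of $G-X$ other than the one
containing $t$. Neither step adds an edge to $\delta(X)$, and now both $X$
and $V\setminus X$ induce connected subgraphs. By (D1), the duals of the
edges between them form a simple cycle. This cycle has $t$ outside and hence
$X$ inside. For each of these edges, take the lane whose left node is in $X$.
These lanes form a counterclockwise cycle of $K$ with weight
$w(\delta(X))=\mu$, to which (R2) applies.

Thus Lemma~\ref{lemma:ccw} finds a counterclockwise cycle $C$ of $K^\circ$
with $w(C)\leq\mu$. We output the set $F$ of edges of $G$ whose main lanes
are in $C$. We have $w(F)=w(C)$, and it remains to check that $F$ is a cut.
Let $Y$ consist of the nodes of $G$ inside $C$, so $t\notin Y$. By (R1), $C$
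contains a lane. The part of the crossed edge that leads from this lane to
the node on its left meets no other lane or ring, so that node is in $Y$.
Hence $\varnothing\ne Y\ne V$. Each edge of $\delta(Y)$ crosses $C$ from the
left of $C$ to the right, which it can do only at its main lane. Therefore
$F$ contains the cut $\delta(Y)$.
\end{proof}

\section{Pivoting from right edges to left edges}
\label{section:pivoting}

We now prove Lemma~\ref{lemma:ccw} from Lemmas~\ref{lemma:charge},
\ref{lemma:pivot}, and~\ref{lemma:forest} below, whose proofs are in
Sections~\ref{section:charges} and~\ref{section:forest}. Let $H$ be an
$n$-node switch graph with root $r$ and external face $f_0$. It has $O(n)$
edges and faces. Let $L(e)$ and $R(e)$ be the faces on the left and on the
right of edge $e$. The {\em dual} edge $e^*$ is directed from $L(e)$ to
$R(e)$, so the head of $e$ is on the left of $e^*$.

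Suppose that two edges enter a node $y$. Name them $e$ and $e'$ so that $e$,
$e'$, and the edge leaving $y$ are in counterclockwise order around $y$. We
call $e$ a {\em left edge} and $e'$ a {\em right edge}, as for two merging
roads. Since $y$ has no other incident edges,
\begin{itemize}
\item[(M1)] $R(e)=L(e')$, and
\item[(M2)] a simple cycle through $e'$ has $e$ on its left, and a simple
cycle through $e$ has $e'$ on its right.
\end{itemize}

An {\em $r$-tree} is a spanning tree $T$ of $H$ whose edges are directed away
from $r$. An edge outside $T$ shares its head with an edge of $T$, so it is a
left edge or a right edge. By (D2), the duals of the edges outside $T$ form a
spanning tree $T^*$ on the faces, which we root at $f_0$. An edge of a tree
{\em points toward} a node $b$ if its head is closer to $b$ than its tail is.
An edge $e$ of $H$ is {\em outward} if $e\notin T$ and $e^*$ points toward
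$f_0$ in $T^*$. Let $d_T(v)$ be the weight of the path of $T$ from $r$ to
$v$. The {\em slack} and the {\em charge} of an edge $e$ from $u$ to $v$ are
\begin{align*}
s_T(e)&=d_T(u)+w(e)-d_T(v),\\
\sigma_T(e)&=[\,e\text{ is outward}\,]-[\,e\text{ is a right edge outside }T\,],
\end{align*}
where a bracket is $1$ if its condition holds and $0$ otherwise. Both vanish
on $T$, and $s_T(C)=w(C)$ for every cycle $C$. An edge is {\em active} if its
charge is $1$, that is, if it is an outward left edge.
Figure~\ref{figure:example} gives an example.

\begin{figure}[t]
\newcommand{\common}{
\node[nd] (r) at (0,3) {$r$};
\node[nd] (v1) at (0,1.7) {$v_1$};
\node[nd] (v2) at (-2.3,0) {$v_2$};
\node[nd] (v3) at (2.3,0) {$v_3$};
\node[nd] (v4) at (0,-2) {$v_4$};
\node[nd] (v5) at (0,0) {$v_5$};
\node[blue] at (-1.9,2) {$f_0$};
\node[blue] at (0,0.85) {$f_1$};
\node[blue] at (-0.85,-0.55) {$f_2$};
\node[blue] at (0.9,-0.55) {$f_3$};
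\draw[tree] (r) -- node[right] {$0$} (v1);
\draw[tree] (v1) -- node[above left] {$1$} (v2);
\draw[tree] (v1) -- node[above right] {$1$} (v3);
\draw[tree] (v4) -- node[right] {$1$} (v5);
\draw[nontree] (v5) -- node[above,pos=.4] {$1$} (v2);
\draw[nontree] (v5) -- node[above,pos=.4] {$1$} (v3);}
\begin{center}
\begin{tikzpicture}
\common
\draw[nontree] (v2) -- node[below left] {$3$} (v4);
\draw[tree] (v3) -- node[below right] {$1$} (v4);
\node at (0,-2.8) {(a)};
\end{tikzpicture}
\qquad\qquad
\begin{tikzpicture}
\common
\draw[tree] (v2) -- node[below left] {$3$} (v4);
\draw[nontree] (v3) -- node[below right] {$1$} (v4);
\node at (0,-2.8) {(b)};
\end{tikzpicture}
\end{center}
\caption{A switch graph with left edges $v_5v_2$, $v_1v_3$, and $v_2v_4$.
Numbers are weights and tree edges are solid. (a) A shortest-path tree. The
slack--charge pairs of $v_2v_4$, $v_5v_2$, and $v_5v_3$ are $(2,1)$, $(3,0)$,
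and $(3,-1)$. (b) The tree after pivoting in $v_2v_4$. The pairs of $v_3v_4$,
$v_5v_2$, and $v_5v_3$ are $(-2,-1)$, $(5,1)$, and $(5,0)$. The active edge
$v_5v_2$ closes a counterclockwise cycle of weight $5$.}
\label{figure:example}
\end{figure}

\begin{lemma}
\label{lemma:charge}
For every $r$-tree $T$ and every counterclockwise cycle $C$ of $H$, we have
$\sigma_T(C)=1$.
\end{lemma}

\begin{lemma}
\label{lemma:pivot}
Let $T$ be an $r$-tree, let $e$ be an active edge from $x$ to $y$, and let
$e'\in T$ be the right edge entering $y$. Let $S$ consist of $y$ and its
descendants in $T$. For each edge $a$ of $H$, let $\chi(a)$ be $1$ if $a$
enters $S$, $-1$ if $a$ leaves $S$, and $0$ otherwise. Let $Q$ be the path of
$T^*$ from $R(e')$ to $L(e')$, ignoring directions.
\begin{enumerate}
\item
For $a\notin T$, the value $\chi(a)$ is $1$, $-1$, or $0$ according as $Q$
traverses $a^*$ forward, backward, or not at all. In particular, $x\notin S$
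if and only if $e^*$ is in $Q$.
\item
If $x\notin S$, then $T'=T-e'+e$ is an $r$-tree, and every edge $a$ of $H$
satisfies
\[
s_{T'}(a)=s_T(a)-s_T(e)\,\chi(a)
\qquad\text{and}\qquad
\sigma_{T'}(a)=\sigma_T(a)-\chi(a).
\]
\end{enumerate}
\end{lemma}

\begin{lemma}
\label{lemma:forest}
A forest on $O(n)$ nodes, each of whose edges has a direction and a key in
$\mathbb{R}\cup\{\infty\}$, can be maintained in $O(\log n)$ time per
operation under inserting an edge between two trees, deleting an edge,
testing whether two nodes are in the same tree, and the following.
\begin{itemize}
\item
$\textsc{Min}(b)$: among the edges of the tree of $b$ that point toward $b$,
return one of least finite key, together with its key, or report that there
is none.
\item
$\textsc{Shift}(a,b,\lambda)$: on the path between nodes $a$ and $b$ of one
tree, subtract $\lambda$ from the keys of the edges pointing toward $b$ and
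add $\lambda$ to the keys of the others.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemma:ccw}]
Let $T$ be any shortest-path tree rooted at $r$, computed by Dijkstra's
algorithm, and let $\lambda=0$. Repeat the following steps, breaking ties
arbitrarily.
\begin{enumerate}
\item
If no edge is active, report that $H$ has no counterclockwise cycle and stop.
Otherwise, let $e$ be an active edge of least slack, say from $x$ to $y$, and
set $\lambda=s_T(e)$.
\item
If $x$ is a descendant of $y$ in $T$, return the cycle formed by $e$ and the
path of $T$ from $y$ to $x$.
\item
Otherwise, {\em pivot}: replace the edge $e'$ of $T$ entering $y$ by $e$.
\end{enumerate}
A pivot removes a right edge from $T$ and inserts a left edge. Hence the
algorithm stops after at most $n$ pivots.

\medskip
\noindent
{\em Correctness.} By Lemma~\ref{lemma:charge}, every counterclockwise cycle
contains an active edge, so a report made in Step~1 is true. We claim that
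the algorithm maintains
\begin{equation}
\label{equation:invariant}
s_T(a)\geq\lambda\,\sigma_T(a)\qquad\text{for every edge $a$ of $H$.}
\end{equation}
This holds initially, as a shortest-path tree has nonnegative slacks.
By~\eqref{equation:invariant} for $a=e$, Step~1 does not decrease $\lambda$.
It thus preserves the inequality for the edges with $\sigma_T(a)\leq 0$, and
the choice of $e$ ensures it for the active edges. By
Lemma~\ref{lemma:pivot}(2) and $s_T(e)=\lambda$, Step~3 does not change
$s_T(a)-\lambda\sigma_T(a)$ for any $a$. This proves the claim. By
Lemma~\ref{lemma:charge}, every counterclockwise cycle $C$ therefore
satisfies
\[
w(C)=s_T(C)\geq\lambda\,\sigma_T(C)=\lambda.
\]
The cycle $C_0$ returned in Step~2 is simple and $e$ is its only edge outside
$T$, so $w(C_0)=s_T(e)=\lambda$. Since $e$ is outward, the path of $T^*$ from
$R(e)$ to $f_0$ avoids $e^*$ and so does not cross $C_0$. Hence $f_0$ is on
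the right of $C_0$, and $C_0$ is a shortest counterclockwise cycle.

\medskip
\noindent
{\em Running time.} Store $T$ by recording the tree edge entering each node.
Store $T^*$ by Lemma~\ref{lemma:forest}, where $a^*$ has key $s_T(a)$ if $a$
is a left edge and key $\infty$ if $a$ is a right edge. The initialization
takes $O(n\log n)$ time. Step~1 is the query $\textsc{Min}(f_0)$. For Steps~2
and~3, call $\textsc{Shift}(R(e'),L(e'),\lambda)$, delete $e^*$, and test
whether $R(e')$ and $L(e')$ are still in the same tree. By
Lemma~\ref{lemma:pivot}(1), they are if and only if $x$ is a descendant of
$y$. In that case we read off $C_0$ from $T$ in $O(n)$ time and stop.
Otherwise, we insert the dual of $e'$ with key $\infty$ and update $T$. By
both parts of Lemma~\ref{lemma:pivot}, the shift has made all keys correct
for the new tree. Each pivot thus takes $O(\log n)$ time, for a total of
$O(n\log n)$.
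\end{proof}

\section{Charges along cycles and across cuts}
\label{section:charges}

This section supplies the two planar arguments used above. The first rests on
Euler's formula and the second on (D1).

\begin{proof}[Proof of Lemma~\ref{lemma:charge}]
Let $n_C$, $m_C$, and $f_C$ be the numbers of nodes, edges, and faces inside
$C$, not counting the nodes and edges of $C$ itself. Together with $C$, these
nodes and edges form a connected plane graph with $f_C+1$ faces. As $C$ has
equally many nodes and edges, Euler's formula gives
\begin{equation}
\label{equation:euler}
n_C+f_C=m_C+1.
\end{equation}
Let each node other than $r$ {\em own} the edge of $T$ entering it. Let each
face other than $f_0$ own the edge whose dual joins it to its parent in
$T^*$. Every edge of $H$ has exactly one owner: an edge of $T$ is owned by its
head, an outward edge $a$ by $L(a)$, and any other edge $a$ by $R(a)$. Neither
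$r$ nor $f_0$ is inside $C$, so exactly $n_C+f_C$ edges have their owners
inside $C$. Each of them is on $C$ or inside $C$, and we count the two kinds
separately.

Let $C$ have $\alpha$ outward edges, and $\beta$ right edges that are not in
$T$. Since the inside of $C$ is on its left, an edge of $C$ has its owner
inside $C$ if and only if it is outward. This accounts for $\alpha$ edges. An
edge inside $C$ has its owner inside $C$ unless it is an edge of $T$ whose
head is on $C$. By (M2), the edge of $T$ entering a node $y$ of $C$ is inside
$C$ if and only if $C$ enters $y$ by a right edge that is not in $T$. So there
are exactly $\beta$ exceptions, and
\[
n_C+f_C=\alpha+(m_C-\beta).
\]
Comparing with~\eqref{equation:euler} gives $\sigma_T(C)=\alpha-\beta=1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:pivot}]
The set $S$ and its complement are spanned by the two components of $T-e'$.
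By (D1), the duals of the edges between them form a simple cycle $Z$ that
separates the two sets. Since $e'$ is the only such edge in $T$, the cycle
$Z$ consists of the dual of $e'$ and the path $Q$. Traverse $Z$ by following
the dual of $e'$ forward and then $Q$. The head of each edge is on the left of
its dual, and $e'$ enters $S$, so $S$ is on the left of $Z$. Hence $Z$
traverses the duals of the edges entering $S$ forward and the duals of the
edges leaving $S$ backward. This is Statement~1.

Now let $x\notin S$. Then $T'$ is the $r$-tree obtained by hanging the
subtree on $S$ from $x$. We have $d_{T'}=d_T+s_T(e)$ on $S$ and $d_{T'}=d_T$
elsewhere, which gives the formula for slacks.

For the charges, let $g=R(e)=L(e')$, using (M1). The simple path $Q$ ends at
$g$ and contains $e^*$, which is incident to $g$. So $e^*$ is the last edge
of $Q$. Since $e$ is outward, this last step goes from a child to its parent
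in $T^*$. A simple path in a rooted tree never ascends after descending, so
{\em every} step of $Q$ goes from a child to its parent. By Statement~1, an
edge $a\notin T$ is therefore outward for $T$ if $\chi(a)=1$, and is not
outward for $T$ if $\chi(a)=-1$.

To obtain the dual tree of $T'$ from $T^*$, we detach the subtree below $e^*$
and reattach it to $g$ by the dual of $e'$. The top node of this subtree
changes from $L(e)$ to $R(e')$. This exchanges parent and child on the edges
of $Q-e^*$ and on no other edge. There are four cases.
\begin{itemize}
\item
If $a$ is in neither $T$ nor $T'$, then $a$ stops being outward if
$\chi(a)=1$, becomes outward if $\chi(a)=-1$, and keeps its status if
$\chi(a)=0$. The second bracket in its charge is unchanged.
\item
If $a$ is in both $T$ and $T'$, then $\chi(a)=0$ and the charge stays $0$.
\item
If $a=e$, then $\chi(a)=1$ and the charge drops from $1$ to $0$.
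\item
If $a=e'$, then $\chi(a)=1$ and the charge drops from $0$ to $-1$, because
$e'$ is a right edge outside $T'$ whose dual points from $g$ to its new child
$R(e')$.
\end{itemize}
In every case $\sigma_{T'}(a)=\sigma_T(a)-\chi(a)$.
\end{proof}

\section{Maintaining the dual tree}
\label{section:forest}

It remains to prove Lemma~\ref{lemma:forest}, in which planarity plays no
role. Alstrup et al.~\cite[\S2]{AHLT} show how to combine additions along
paths with queries for the extreme weight of a whole tree. We follow their
construction, keeping one copy of each stored value per direction.

Each tree of the forest has at most two {\em exposed} nodes. A
{\em boundary node} of a subtree $A$ is a node of $A$ that is exposed or is
incident to an edge outside $A$. A {\em cluster} is a subtree with at least
one edge and at most two boundary nodes. A {\em top tree} is a binary tree of
clusters whose root is the whole tree and whose leaves are the single edges,
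such that each non-leaf cluster is the union of its two children, which share
exactly one node. Top trees are modified only at their roots: one may create
or destroy a single-edge root cluster, {\em join} two root clusters under a
new root, or {\em split} a root cluster into its two children. The edges and
boundary nodes of a cluster do not change while it exists.

\begin{lemma}[{Alstrup, Holm, de Lichtenberg, and Thorup~\cite[\S2]{AHLT}}]
\label{lemma:top}
Top trees of height $O(\log n)$ can be maintained for an $O(n)$-node forest
so that inserting an edge between two trees, deleting an edge, or making one
or two given nodes of a tree its exposed nodes takes $O(\log n)$ of the above
modifications. The modifications are identified in $O(\log n)$ time.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemma:forest}]
Queries on one-node trees and shifts with $a=b$ are trivial. To test whether
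two nodes are in the same tree, climb from an edge incident to each of them
to the root of its top tree.

The {\em spine} of a cluster $A$ is the path between its boundary nodes if it
has two, and is empty otherwise. For each boundary node $b$ of $A$, consider
the edges of $A$ that point toward $b$. We store the least key $p(A,b)$ of
those on the spine and the least key $q(A,b)$ of those off the spine, each
with an edge attaining it. An empty minimum is $\infty$. These values are
immediate when a single-edge cluster is created.

For a child $B$ of $A$, let $b_B$ be the node of $B$ closest to $b$. It is a
boundary node of $B$, and an edge of $B$ points toward $b$ if and only if it
points toward $b_B$. Call $B$ a {\em spine child} if it contains an edge of
the spine of $A$. In that case, the part of this spine in $B$ is exactly the
spine of $B$. Thus a join computes $p(A,b)$ as the minimum of $p(B,b_B)$ over
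the spine children. It computes $q(A,b)$ as the minimum of $q(B,b_B)$ over
both children and of $p(B,b_B)$ over the children that are not spine children.

Shifts are carried out lazily. To {\em shift by $\lambda$ toward $b$} a
cluster $A$ with boundary nodes $a$ and $b$, subtract $\lambda$ from $p(A,b)$
and add $\lambda$ to $p(A,a)$. The values $q$ are unaffected. If $A$ is a
single edge, also update its key. Otherwise, record the shift as pending at
$A$. A shift by $\lambda$ toward $a$ is a shift by $-\lambda$ toward $b$, so
the pending shifts of $A$ add up to a single amount $\Delta$ toward $b$. When
$A$ is split, shift each spine child $B$ by $\Delta$ toward $b_B$. The values
of every root cluster are then exact, and each modification of a top tree
takes $O(1)$ time.

For $\textsc{Shift}(a,b,\lambda)$, expose $a$ and $b$ and shift the root
cluster by $\lambda$ toward $b$. For $\textsc{Min}(b)$, expose $b$ and read
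the smaller of $p(A,b)$ and $q(A,b)$ at the root cluster $A$. By
Lemma~\ref{lemma:top}, every operation takes $O(\log n)$ time.
\end{proof}

\section{Concluding remarks}
\label{section:conclusion}

Each of the two problems is solved by running one pivoting loop on a graph
and on its reverse or mirror image. The loop only adds, subtracts, and
compares weights, and zero weights and ties need no special handling. Its
logarithmic factor comes from the heap in Dijkstra's algorithm and from the
dynamic tree. We do not know whether a comparably short argument can match
the $O(n\log\log n)$ bound of Mozes et al.~\cite{MNNW}. It would also be
interesting to see whether the dynamic tree can be avoided on unweighted
graphs, so as to obtain linear time.

\end{document}
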